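\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[hidelinks]{hyperref}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\def\w{\omega}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\E{\mathbb{E}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cU{\mathcal{U}}
\def\cW{\mathcal{W}}
\def\Id{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Periodic sampling patterns for shift-invariant spaces without logarithmic oversampling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Antezana, Carbajal and Romero showed that a shift-invariant space with $k$ generators and Lipschitz Zak transforms is sampled, with nearly equal stability bounds, by about $k\log k$ random translates of the integer lattice. We prove that a number of translates proportional to $k$ suffices, in every dimension, without weights and under weaker hypotheses. In fact, with high probability, a random pattern splits into periodic patterns of density proportional to $k$, each of which satisfies the same sampling inequalities. For fixed stability margins, the density has the optimal order in the number of generators, the dimension and the Lipschitz constant.

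The main tool is a Kadison--Singer type theorem that provides one choice of signs for a whole continuum of frames. Its bound depends on the metric entropy of the family, and not on the size of the frames.
\end{abstract}

\section{Introduction}

\IEEEPARstart{A}{} signal on $\R^d$ whose spectrum occupies $k$ unit cubes has $k$ degrees of freedom per unit of volume. By Landau's theorem \cite{La}, it cannot be sampled stably at a lower density. A more flexible model with the same number of degrees of freedom is the \emph{shift-invariant space}
\[
S(\Phi)=\Big\{\sum_{j=1}^k\sum_{\ell\in\Z^d}c_{j,\ell}\,\phi_j(\cdot-\ell)\,:\,c\in\ell^2\Big\},
\]
where the integer translates of $\Phi=\{\phi_1,\dots,\phi_k\}\subset L^2(\R^d)$ are orthonormal. It is natural to acquire such signals with $m$ interleaved uniform samplers, that is, on a \emph{periodic pattern} $X+\Z^d$ with $X=\{x_1,\dots,x_m\}\subset Q:=[-1/2,1/2]^d$. One would like $m$ to be close to $k$, and the inequalities
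\begin{equation}\label{eq:samp}
m(1-\alpha)\|f\|_2^2\le\sum_{r=1}^m\sum_{\ell\in\Z^d}|f(x_r+\ell)|^2\le m(1+\alpha)\|f\|_2^2,\qquad f\in S(\Phi),
\end{equation}
to hold with a small $\alpha$, so that reconstruction is well conditioned.

Antezana, Carbajal and Romero \cite[Theorem II.1]{ACR} proved that independent uniform points satisfy \eqref{eq:samp} with probability at least $1-\varepsilon$ when
\begin{equation}\label{eq:acr}
m\ge10\,\frac{C^2}{\alpha^2}\,k\,\Big[\log\frac{2k}{\varepsilon}+d\log\Big(\frac{2kCK}{\alpha}+1\Big)\Big].
\end{equation}
Here $C$ bounds the size, and $K$ the Lipschitz constant, of certain Zak transforms (see Corollary \ref{coro} below). The factor $\log k$ enters \eqref{eq:acr} twice. The first occurrence is the price of independence. The second arises because \eqref{eq:samp} amounts to a continuum of matrix inequalities, one for each frequency $\w\in Q$, and these are checked on a net that gets finer as $k$ grows. The solution of the Kadison--Singer problem \cite{MSS} and its recent higher-rank extension \cite{Ka} remove the first logarithm but, applied on the net, leave the second.

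In this article we remove both. We show that the oversampling ratio $m/k$ can be bounded independently of $k$, and we determine its order of growth in $d$ and $K$.

\section{Results and context}

\subsection{Results}

We write $|\cdot|$ for Euclidean norms and $\|\cdot\|$ for operator norms. The generators are assumed to be defined at every point, with $\sup_x\sum_\ell|\phi_j(x+\ell)|^2<\infty$, so that the series defining $S(\Phi)$ converge absolutely everywhere. With the Zak transform $Z_f(x,\w)=\sum_{\ell\in\Z^d}f(x+\ell)e^{-2\pi i\langle\ell,\w\rangle}$ we form the row vector
\[
z(x,\w)=e^{-2\pi i\langle x,\w\rangle}\big(Z_{\phi_1}(x,\w),\dots,Z_{\phi_k}(x,\w)\big).
\]

\begin{theo}\label{thm:main}
There is an absolute constant $c$ with the following property. Let the integer translates of $\Phi=\{\phi_1,\dots,\phi_k\}$ be orthonormal, and let $0<\beta\le1$. Assume that, for every $x\in Q$, the function $z(x,\cdot)$ has a representative such that, for all $\w,\w'\in Q$:
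\begin{enumerate}
\item (Bounded Zak vector) $|z(x,\w)|\le C\sqrt k$.
\item (H\"older Zak vector) $|z(x,\w)-z(x,\w')|\le K\sqrt k\,\|\w-\w'\|_\infty^\beta$.
\end{enumerate}
Let $0<\alpha<1$ and let $m$ be an integer with
\begin{equation}\label{eq:m}
m\ge c\cdot\frac{C^2}{\alpha^2}\cdot k\cdot\frac d\beta\,\log\Big(\frac{2+K/C}{\alpha}\Big).
\end{equation}
Then the following hold.
\begin{enumerate}
\item[(a)] There are $m$ distinct points of $Q$ that satisfy \eqref{eq:samp}.
\item[(b)] Let $0<\varepsilon<1$, and let $M=2^Nm$, where $N\ge0$ is any integer such that
\begin{equation}\label{eq:M}
M\ge c\cdot\frac{C^2}{\alpha^2}\cdot k\cdot\log\Big(\frac{2Ck}{\varepsilon}\Big).
\end{equation}
With probability at least $1-\varepsilon$, a set of $M$ independent uniform points of $Q$ can be partitioned into $2^N$ sets of $m$ points, each of which satisfies \eqref{eq:samp}.
\end{enumerate}
\end{theo}

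Part (a) replaces the density $k\log k$ by $k$. Part (b) with $N=0$ concerns the unmodified random pattern, and shows that the term $d\log k$ in \eqref{eq:acr} can be replaced by $\log k$. That last logarithm is unavoidable for independent points. Indeed, if the $\phi_j$ are the normalized indicators of $k$ cells of equal measure that partition the half-open unit cube, then $X$ must meet every cell, and this takes about $k\log k$ draws.

The signal model of \cite{ACR} is a special case.

\begin{coro}\label{coro}
Let $\phi_j=e^{2\pi i\langle\ell_j,\cdot\rangle}\psi_j$, with $\ell_j\in\Z^d$, have orthonormal integer translates. Suppose that, for all $j$, all $x\in Q$ and almost all $\w,\w'\in Q$,
\[
\sum_{\ell\in\Z^d}|\hat\psi_j(\w+\ell)|\le C,\qquad|Z_{\hat\psi_j}(\w,x)-Z_{\hat\psi_j}(\w',x)|\le K\|\w-\w'\|_\infty .
\]
Then the conclusions of Theorem \ref{thm:main} hold with these $C,K$ and with $\beta=1$.
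\end{coro}

Even in this model, no periodic pattern avoids the remaining factor $d\log K$.

\begin{theo}\label{thm:lower}
For all $d,k\ge1$ and $K\ge6$ there are generators as in Corollary \ref{coro}, with $C=\sqrt2$, such that any $m$ points satisfying \eqref{eq:samp} with $\alpha=1/2$ obey
\[
m\ge\tfrac1{80}\,k\,d\,\log\lfloor K/3\rfloor .
\]
\end{theo}

Thus, for $C=\sqrt2$, $\alpha=1/2$ and $K\geq 6$, the worst-case density of a periodic sampling pattern is of order exactly $kd\log K$. We do not know whether the factor $\log(1/\alpha)$ in \eqref{eq:m} is needed. Our constant $c$ is much larger than the one in \eqref{eq:acr}, and we give no efficient algorithm for the partition in (b).

\subsection{Related literature}

When $K=0$, as for spectra that are unions of integer translates of $Q$, all frequencies give the same matrix inequality. Nitzan, Olevskii and Ulanovskii \cite{NOU} treated such spectra by iterating the theorem of Marcus, Spielman and Srivastava \cite{MSS}, and obtained density $O(k)$. Bownik's selector theorem \cite{Bo} yields $m=O(C^2k/\alpha^2)$ when $K=0$, which in that case is better than \eqref{eq:m}; see \cite{DK} for an account and for $L^p$ versions. The discretization theorems for continuous frames in \cite{FS,Bo} apply to much more general spaces, but do not produce $\Z^d$-periodic sets.

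The closest result for several simultaneous matrix inequalities is due to Kathuria \cite{Ka}: positive semi-definite matrices of rank at most $r$ and norm at most $\eta$ that add up to the identity have a signed sum of norm $O(\sqrt{\eta\log 2r})$. Through direct sums, this handles $r$ frequencies at a cost of $\log 2r$. The net in \cite{ACR} has about $(kCK/\alpha)^d$ points, so this route again gives the order $dk\log k$. Theorem \ref{thm:signs} below uses nets at all scales, and pays only for the coarsest one.

Our proof borrows several ideas. Lemma \ref{lem:skip} is a barrier argument in the style of \cite{BSS}. It uses high powers of the resolvent as in \cite{LS} and discards heavy coordinates as in \cite{RR}; its drift term is akin to the reserves of \cite{Ka}. Lower bounds for the Gaussian measure of operator norm balls were studied in \cite{RR} and established by Akbas and Sra \cite{AS1}. The passage from nearly translation-invariant measures to signs was discovered by Guo, Fang and Lu \cite{GFL}; we use the version of Karingula and Lovett \cite{KL}. Akbas and Sra \cite{AS2} have already combined it with Gaussian matrix estimates to treat the Kadison--Singer problem. The symmetrization step follows Rudelson \cite{Ru}, and the repeated halving follows \cite{NOU,Bo,DK}. Our own contributions are the induction over scales in Proposition \ref{prop:system} and the way in which it is converted into signs.

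\section{Proof of the main theorem}

Set $L=C^2k$, $A=2+K/C$ and $\nu=d/\beta$.

\subsection{Reduction to a problem about signs}

For $X=\{x_1,\dots,x_m\}\subset Q$ let
\[
T_X(\w)=\frac1m\sum_{r=1}^mz(x_r,\w)^*z(x_r,\w),\qquad\Delta(X)=\sup_{\w\in Q}\|T_X(\w)-\Id\|.
\]
The following fact is standard; compare \cite[Proposition III.2]{ACR}.

\begin{prop}\label{prop:fiber}
The inequalities \eqref{eq:samp} hold if and only if $\Delta(X)\le\alpha$. Moreover, $\int_Qz(x,\w)^*z(x,\w)\,dx=\Id$ for every $\w\in Q$. In particular, $C\ge1$.
\end{prop}

\begin{proof}
Let $f\in S(\Phi)$ have coefficients $c_{j,\ell}$, and put $a_j(\w)=\sum_\ell c_{j,\ell}e^{-2\pi i\langle\ell,\w\rangle}$. The column vector $a$ ranges over $L^2(Q;\C^k)$, and $Z_f=\sum_ja_jZ_{\phi_j}$. By Parseval's identity,
\[
\|f\|_2^2=\int_Q|a(\w)|^2\,d\w,\qquad\sum_\ell|f(x+\ell)|^2=\int_Q|z(x,\w)a(\w)|^2\,d\w .
\]
Summing the second identity over $X$, or integrating it over $Q$, gives the two claims for almost every $\w$. Continuity extends them to every $\w$. Taking traces gives $C\geq 1$.
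\end{proof}

From now on, the rows of our matrices are indexed by a finite set $I$ with $n$ elements. For $y\in\R^I$, $D_y$ is the diagonal matrix with diagonal $y$, and
\[
\cE_y(f)=\sum_{s\in I}y_s|f(s)|^2,\qquad f\in\C^I.
\]
Vectors indexed by a subset of $I$ are extended by zero when necessary.

We call a matrix \emph{$\eta$-flat} if its operator norm is at most $1$ and each of its rows has squared norm at most $\eta$. The \emph{row distance} between $U$ and $U'$ is the largest norm of a row of $U-U'$. An \emph{$(\eta,A,\nu)$-family} is a set of $\eta$-flat matrices of a common size such that, for $0<\delta\le1$, every subset with pairwise row distances larger than $\delta\sqrt\eta$ has at most $(A/\delta)^\nu$ elements.

\begin{lemma}\label{lem:family}
Let $x_1,\dots,x_n\in Q$, let $\lambda>0$, and let $U_\w$ have rows $z(x_s,\w)/\sqrt\lambda$. If $\|U_\w\|\le1$ for all $\w$ and $\eta\ge L/\lambda$, then $\{U_\w:\w\in Q\}$ is an $(\eta,A,\nu)$-family.
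\end{lemma}

\begin{proof}
Flatness follows from Condition 1. By Condition 2, a row distance larger than $\delta\sqrt\eta$ forces $K\|\w-\w'\|_\infty^\beta>C\delta$. The cube contains at most $\big(1+(K/(C\delta))^{1/\beta}\big)^d\le(A/\delta)^\nu$ points that are separated in this way.
\end{proof}

\begin{theo}\label{thm:signs}
There is an absolute constant $c_0>0$ such that, for all $A\ge2$, $\nu\ge1$, $0<\tau\le1$ and
\[
0<\eta\le\frac{c_0\,\tau^2}{\nu\log(A/\tau)},
\]
every $(\eta,A,\nu)$-family $\cU$ admits $\sigma\in\{-1,1\}^I$ with $\|U^*D_\sigma U\|\le\tau$ for all $U\in\cU$.
\end{theo}

To prove Theorem \ref{thm:signs}, we bound from below the Gaussian measure of the set of good coefficients, first for one matrix and then for infinitely many scales at once. We then pass from Gaussian measure to signs.

\subsection{A Gaussian estimate for one matrix}

Let $\gamma$ be the standard Gaussian measure on the coordinate space under consideration, and call $\kappa(G)=-\log\gamma(G)$ the \emph{cost} of a set $G$. For closed, convex, origin-symmetric sets $G,G'$ we use Anderson's inequality \cite{An}, $\gamma(G+y)\le\gamma(G)$, and Royen's Gaussian correlation inequality \cite{Ro},
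\begin{equation}\label{eq:gci}
\kappa(G\cap G')\le\kappa(G)+\kappa(G').
\end{equation}
The first lemma says that a set has small cost if a Gaussian vector can be moved into it by a small modification.

\begin{lemma}\label{lem:cost}
Let $\|\cdot\|_*\le\|\cdot\|_\infty$ be a seminorm on $\R^I$ and $t>0$. Let $g$ be a standard Gaussian vector, and $g'$ a random vector on the same probability space with $\|g'\|_*\le t/2$. Then, for $q\ge1$,
\[
\kappa\{y:\|y\|_*\le t\}\le\frac{2q}t\,\E\|g-g'\|_1+4ne^{-q}.
\]
\end{lemma}

\begin{proof}
Let $Y\in\Z^I$ be obtained by rounding each coordinate of $2(g-g')/t$ towards zero. Then $\|g-tY/2\|_*\le t$. Comparing the law of $Y$ with the law proportional to $e^{-q\|\cdot\|_1}$, we bound its Shannon entropy by
\[
H(Y)\le q\,\E\|Y\|_1+n\log\sum_{j\in\Z}e^{-q|j|}\le\frac{2q}t\,\E\|g-g'\|_1+4ne^{-q}.
\]
Some value of $Y$ has probability at least $e^{-H(Y)}$. Hence a translate of $\{\|y\|_*\le t\}$ has at least this measure, and Anderson's inequality applies.
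\end{proof}

\begin{lemma}\label{lem:skip}
Let $\sum_{s=1}^nv_sv_s^*\le\Id$ and $|v_s|^2\le\eta$. Let $q\ge1$ be an integer and $a,\theta>0$. Let $\zeta_1,\dots,\zeta_n$ be independent real random variables with $\theta|\zeta_s|\le1/2$ and, for both signs,
\begin{equation}\label{eq:moment}
\E\big(1-\theta(\pm\zeta_s-a)\big)^{-q}\le1 .
\end{equation}
Then there is a random set $F$ such that the event $\{s\in F\}$ depends only on $\zeta_1,\dots,\zeta_{s-1}$, and
\[
\Big\|\sum_{s\notin F}\zeta_sv_sv_s^*\Big\|\le2a,\qquad\E\,\#F\le2n\Big(\frac\eta{a\theta}\Big)^q\Big(1+\frac1{qa\theta}\Big).
\]
\end{lemma}

\begin{proof}
Let $B$ be positive definite, $v\ne0$, $\Gamma=v^*B^{-1}v$ and $\mu=v^*B^{-q-1}v/\Gamma$. Jensen's inequality gives $\mu\ge(\Gamma/|v|^2)^q$. If $u\Gamma<1$, then $B-uvv^*$ is positive definite, and we claim that
\begin{equation}\label{eq:update}
\tr(B-uvv^*)^{-q}\le\tr B^{-q}+\mu\big[(1-u\Gamma)^{-q}-1\big].
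\end{equation}
Put $m_j(u)=v^*(B-uvv^*)^{-j}v$, so that $m_1(u)=\Gamma/(1-u\Gamma)$. The sequence $m_j$ is log-convex in $j$, whence
\[
m_{q+1}'=\sum_{j=1}^{q+1}m_jm_{q+2-j}\le(q+1)m_1m_{q+1}.
\]
Thus $(1-u\Gamma)^{q+1}m_{q+1}(u)$ is non-increasing. The left-hand side of \eqref{eq:update} has derivative $qm_{q+1}(u)$. This is at most the derivative of the right-hand side for $u\ge0$, and at least that derivative for $u\le0$. The claim follows.

We work in the span of the $v_s$, whose dimension is at most $n$. Start with $B_0^\pm=a\,\Id$. At step $s$, let $\Gamma_s^\pm=v_s^*(B_{s-1}^\pm)^{-1}v_s$, put $s$ in $F$ if $\max\{\Gamma_s^+,\Gamma_s^-\}>\theta$, and set
\[
B_s^\pm=B_{s-1}^\pm+(a\mp1_{s\notin F}\,\zeta_s)\,v_sv_s^* .
\]
These matrices remain positive definite. For $s=n$ this gives the norm bound.

Let $\Psi_s=\tr(B_s^+)^{-q}+\tr(B_s^-)^{-q}$. By convexity, \eqref{eq:moment} remains true with $\theta$ replaced by any number in $[0,\theta]$. So, by \eqref{eq:update}, if $s\notin F$ the conditional expectation of $\Psi_s$ given the past is at most $\Psi_{s-1}$. If $s\in F$, neither trace increases, and one decreases by at least
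\[
(\theta/\eta)^q\big[1-(1+a\theta)^{-q}\big]\ge(\theta/\eta)^q\,\frac{qa\theta}{1+qa\theta}.
\]
Since $\Psi_n\ge0$ and $\Psi_0\le2na^{-q}$, the bound on $\E\,\#F$ follows.
\end{proof}

We call a pair $(t,p)$ \emph{admissible} if $0<t\le10^{-6}$ and $p\ge\log(1/t)$.

\begin{lemma}\label{lem:one}
Let $(t,p)$ be admissible and let $W$ be $10^{-6}t^2/p$-flat.
\begin{enumerate}
\item[(a)] $\kappa\{y\in\R^I:\|W^*D_yW\|\le t\}\le ne^{-12p}$.
\item[(b)] If $S$ contains each element of $I$ independently with probability at most $t^2/24$, then
\[\E\,\kappa\{y\in\R^S:\|W^*D_y\|\le t\}\le ne^{-12p}.\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v_s=W^*e_s$ and $q=\lceil40p\rceil$. Let $g$ be a standard Gaussian vector independent of $S$, and put $\bar g_s=g_s1_{g_s^2\le q}$. We verify \eqref{eq:moment} using $(1-u)^{-1}\le e^{u+u^2}$ for $u\le1/2$.

For (a), take $\zeta_s=\bar g_s$, $a=t/4$ and $\theta=a/(5q)$. With $u=\theta(\pm\zeta_s-a)$ we have $qu^2\le4a^2/25$ and $\E e^{qu}\le e^{a^2/50-a^2/5}$. This gives \eqref{eq:moment}.

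For (b), take $\zeta_s=1_{s\in S}\,\bar g_s^2$, $a=t^2/8$ and $\theta=1/(5q)$. The minus sign in \eqref{eq:moment} is trivial. For the plus sign, $\theta\zeta_s\le1/5$, so
\[
\E(1+a\theta-\theta\zeta_s)^{-q}\le\frac{\E(1-\theta\zeta_s)^{-q}}{(1+a\theta)^q}\le\frac{\E e^{\zeta_s/4}}{1+t^2/40}\le\frac{1+(\sqrt2-1)t^2/24}{1+t^2/40}\le1.
\]

In both cases $a\theta\ge t^2/(80q)$, so Lemma \ref{lem:skip} gives $\E\,\#F\le162\,nt^{-2}e^{-q}$. Let $g'_s=1_{s\notin F}\,\bar g_s$, restricted to $S$ in case (b). Then $\|W^*D_{g'}W\|\le t/2$ in case (a), and $\|W^*D_{g'}\|^2\le t^2/4$ in case (b). As $\{s\in F\}$ is independent of $g_s$,
\[
\sum_{s\in I}\E\big|g_s-1_{s\notin F}\,\bar g_s\big|\le\E\,\#F+ne^{-q/2}\le163\,nt^{-2}e^{-q/2}.
\]
Apply Lemma \ref{lem:cost}, conditionally on $S$ in case (b). The resulting bound is at most $330\,nqt^{-3}e^{-q/2}\le ne^{-12p}$.
\end{proof}

\subsection{A Gaussian estimate for many scales}

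A \emph{$(t,p)$-system} is a finite sequence $\cW=(\cW_0,\dots,\cW_J)$ of nonempty sets of matrices, with any numbers of columns, such that $\#\cW_j\le e^{8^jp}$ and each member of $\cW_j$ is $\eta_j$-flat, where
\[
\eta_j=10^{-6}\,t^{2\cdot8^j}/p .
\]
We let $\cF(\cW)$ be the set of $f_0\in\C^I$ for which there are $f_1,\dots,f_J$ and $f_{J+1}=0$ with
\[
|f_j|\le4^j,\qquad f_j-f_{j+1}=W_j\xi_j,\qquad W_j\in\cW_j,\qquad|\xi_j|\le4^j\qquad(0\le j\le J).
\]
For the empty sequence we set $\cF(\cW)=\{0\}$.

\begin{prop}\label{prop:system}
If $(t,p)$ is admissible and $\cW$ is a $(t,p)$-system, then
\[
\kappa\big\{y\in\R^I:|\cE_y(f)|\le18t\text{ for all }f\in\cF(\cW)\big\}\le ne^{-7p}.
\]
\end{prop}

The point is that the bound does not depend on $J$. The operator norms of the $W_j$ need not decay, so the interactions of $W_0$ with the later scales cannot be estimated one by one and added. We treat them together, by decoupling.

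\begin{proof}
We use induction on the length of the system, for all $I,t,p$ at once. The empty system is trivial.

\noindent{\bf Step 1}. \emph{(Removing the first scale)}. The pair $(t',p')=(t^6,8p)$ is admissible. Its flatness parameters $\eta'_j$ satisfy
\begin{equation}\label{eq:room}
8^j\eta_j\le\eta'_{j-1},\qquad j\ge1,
\end{equation}
because $8^{j+1}\le t^{-4\cdot8^{j-1}}$. In particular, $(\cW_1,\dots,\cW_J)$ is a $(t',p')$-system. Denote its set of vectors by $\cF'$. Every $f\in\cF(\cW)$ has the form $W\xi+4h$ with $W\in\cW_0$, $|\xi|\le1$ and $h\in\cF'$. Hence
\begin{equation}\label{eq:split}
|\cE_y(f)|\le\|W^*D_yW\|+8|W^*D_yh|+16|\cE_y(h)|.
\end{equation}
Let $R=\lceil24/t^2\rceil$, so that $R\le25/t^2\le e^{3p}$. We shall prove that, for each $W\in\cW_0$,
\begin{equation}\label{eq:row}
\kappa\{y:|W^*D_yh|\le2t\text{ for all }h\in\cF'\}\le3Rne^{-12p}.
\end{equation}
Assume this for now. Intersect the sets in \eqref{eq:row} and in Lemma \ref{lem:one}(a), for all $W\in\cW_0$, with the set that the induction hypothesis provides for $\cF'$. All of them are closed, convex and symmetric. By \eqref{eq:gci}, the intersection has cost at most
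\[
e^p(1+3R)ne^{-12p}+ne^{-56p}\le ne^{-7p}.
\]
On it, \eqref{eq:split} is at most $t+16t+288t^6\le18t$, as required.

\noindent{\bf Step 2}. \emph{(Splitting the coordinates)}. Fix $W\in\cW_0$. Assign the elements of $I$ to $R$ classes independently and uniformly. By Lemma \ref{lem:one}(b), there is a partition $I=I_1\cup\dots\cup I_R$ for which the sets
\[
G_l=\{y_l\in\R^{I_l}:\|W^*D_{y_l}\|\le t\}
\]
satisfy $\sum_l\kappa(G_l)\le Rne^{-12p}$. For $y_l\in\R^{I_l}$ put $T_l=t^{-1}WW^*D_{y_l}$. This is a contraction when $y_l\in G_l$.

Let $G_l'$ be the set of $y_l$ such that, for all $j\ge1$ and $V\in\cW_j$, each row of $T_lV$ has squared norm at most $8^j\eta_j$. Under $\gamma$, row $r$ of $T_lV$ is a centered Gaussian vector whose mean squared norm is at most
\[
t^{-2}\eta_j\sum_s|(WW^*)_{rs}|^2\le t^{-2}\eta_j\eta_0=10^{-6}\eta_j/p .
\]
A centered Gaussian vector $Y$ with $\E|Y|^2\le b$ satisfies $\E e^{|Y|^2/(4b)}\le\sqrt2$. So the condition on one row fails with probability at most $\sqrt2\exp(-10^6\,8^jp/4)$, and has cost at most $e^{-3\cdot8^jp}$. By \eqref{eq:gci},
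\[
\kappa(G_l')\le n\sum_{j\ge1}e^{-2\cdot8^jp}\le ne^{-12p}.
\]

\noindent{\bf Step 3}. \emph{(Decoupling)}. Let $i<l$ and fix $y_i\in G_i\cap G_i'$. For each choice of sign, consider the matrices $\frac12(\Id\pm T_i)V$, with $V\in\cW_j$ and $j\ge1$, restricted to the rows in $I_l$. They are $8^j\eta_j$-flat, so by \eqref{eq:room} they form a $(t',p')$-system on $I_l$. Since $\frac12(\Id\pm T_i)$ is a contraction, the set of vectors of this system contains the restriction of $\frac12(h\pm T_ih)$ for every $h\in\cF'$. Furthermore,
\[
\cE_{y_l}\big(\tfrac12(h+T_ih)\big)-\cE_{y_l}\big(\tfrac12(h-T_ih)\big)=t^{-1}\re\langle W^*D_{y_l}h,W^*D_{y_i}h\rangle .
\]
By the induction hypothesis and \eqref{eq:gci}, the closed symmetric convex set
\[
H_l(y_i)=\big\{y_l\in\R^{I_l}:|\re\langle W^*D_{y_l}h,W^*D_{y_i}h\rangle|\le36t^7\text{ for all }h\in\cF'\big\}
\]
therefore has cost at most $2\,\#I_l\,e^{-56p}$.

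Let $H$ be the closed set of all $y=(y_1,\dots,y_R)$ such that
\[
y_l\in G_l\cap G_l'\cap\bigcap_{i<l}H_l(y_i),\qquad l=1,\dots,R.
\]
We integrate in the order $y_R,\dots,y_1$, using \eqref{eq:gci} in each $\R^{I_l}$, and obtain
\[
\kappa(H)\le2Rne^{-12p}+2Rne^{-56p}\le3Rne^{-12p}.
\]
For $y\in H$ and $h\in\cF'$, expanding the square gives
\[
|W^*D_yh|^2\le t^2\sum_l|1_{I_l}h|^2+36R^2t^7\le t^2+22500\,t^3\le4t^2 .
\]
The set $H$ need not be convex, but it is contained in the set in \eqref{eq:row}. This proves \eqref{eq:row}.
\end{proof}

Nets turn families into systems.

\begin{lemma}\label{lem:nets}
Let $\cU$ be a finite $(\eta,A,\nu)$-family with $A\geq2$ and $\nu\geq1$, and suppose that
\begin{equation}\label{eq:param}
0<t\le10^{-6},\qquad p\ge16\nu\log(A/t),\qquad\eta\le10^{-6}t^2/p .
\end{equation}
There is a $(t,p)$-system $\cW$ such that every $U\in\cU$ can be written as $U=2(W_0+\dots+W_J)$, with $W_j\in\cW_j$ and $\|W_j+\dots+W_J\|\le1$ for all $j$. In particular, $U\xi/2\in\cF(\cW)$ when $|\xi|\le1$.
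\end{lemma}

\begin{proof}
Let $\delta_j=t^{8^{j+1}}$, and let $\mathcal N_j\subset\cU$ be a maximal set with pairwise row distances larger than $\delta_j\sqrt\eta$. Choose $J$ with $\mathcal N_J=\cU$. For $U\in\cU$, let $U_j$ be a nearest element of $\mathcal N_j$, and put $U_{-1}=0$ and $W_j=(U_j-U_{j-1})/2$. Let $\cW_j$ be the set of all matrices $W_j$ obtained in this way. Then $\#\cW_j\le(A/\delta_j)^{2\nu}\le e^{8^jp}$. The matrix $W_0$ is $\eta$-flat, and for $j\ge1$ the matrix $W_j$ is $\delta_{j-1}^2\eta$-flat. Hence each $W_j$ is $\eta_j$-flat. Finally, $W_j+\dots+W_J=(U-U_{j-1})/2$.
\end{proof}

\subsection{From Gaussian measure to signs}

For a probability measure $P$ on $\R^I$, let $\sh_s(P)\in[0,1]$ be the total variation distance between $P$ and its translate by $e_s/6$. We quote \cite[Lemma 1.4]{KL}, applied to the vectors $e_s/36$.

\begin{theo}[\cite{GFL,KL}]\label{thm:kl}
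Let $P$ be a finitely supported probability measure on $\R^I$ with mean zero and $\sh_s(P)\le1/3$ for all $s$. Then there is $\sigma\in\{-1,1\}^I$ such that $\sigma/36$ lies in the convex hull of the support of $P$.
\end{theo}

A set of small cost carries a measure for which $\sh_s$ is small for most $s$.

\begin{lemma}\label{lem:shift}
Let $G\subset\R^S$ be closed, convex and symmetric, with $\kappa(G)<b$, and let $t>0$. There are a symmetric probability measure $P$ with compact support in $G+[-t,t]^S$ and numbers $b_s\ge0$ such that
\[
\sh_s(P)\le\frac{1+b_s}{12},\qquad\sum_{s\in S}b_s\le\frac bt .
\]
\end{lemma}

\begin{proof}
Choose a symmetric polytope $G^0\subset G$ with $\kappa(G^0)\le b$, and let $G^\lambda=G^0+[-\lambda,\lambda]^S$. Let $P$ be $\gamma$ conditioned on $G^t$. Denote by $\varphi$ the Gaussian density and by $\mathbf n$ the outer unit normal, and define the surface integrals
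\[
b_s=\frac1{\gamma(G^t)}\int_{\partial G^t}|\mathbf n_s|\,\varphi .
\]
The polytopes $G^\lambda$, $\lambda>0$, have the same facet normals, and the facet with normal $\mathbf n$ moves at speed $\|\mathbf n\|_1$. So $\sum_sb_s$ is the derivative at $t$ of $\lambda\mapsto\log\gamma(G^\lambda)$. This function takes values in $[-b,0]$, and it is concave because $\gamma$ is log-concave. Hence $\sum_sb_s\le b/t$.

The distributional derivative of the density of $P$ in the direction $e_s$ is a measure of norm $b_s+\int|y_s|\,dP$. By \eqref{eq:gci}, $P(|y_s|>u)\le\gamma(|y_s|>u)$ for all $u$, so the integral is at most $1$. A translation by $e_s/6$ therefore changes the density by at most $(1+b_s)/6$ in $L^1$.
\end{proof}

Theorem \ref{thm:kl} requires a bound for every $s$. By duality, it is enough to bound each weighted average of the $\sh_s$ separately. We group together coordinates of comparable weight, and use orthogonality to keep the errors of the groups from accumulating.

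\begin{proof}[Proof of Theorem \ref{thm:signs}]
There are finitely many sign vectors, so we may assume that $\cU$ is finite. Let $t=10^{-6}\tau$ and $p=16\nu\log(A/t)$. Since $\log(A/t)\le21\log(A/\tau)$, \eqref{eq:param} holds if $c_0$ is small enough. Let $\cW$ be given by Lemma \ref{lem:nets}, and put
\[
\|y\|_\cU=\sup_{U\in\cU}\|U^*D_yU\|\le\|y\|_\infty .
\]
Let $\mathcal P$ be the convex set of mean-zero probability measures with compact support in $\{\|y\|_\cU\le1732t\}$. Fix weights $w_s\ge0$ with $\sum_sw_s=1$. In Steps 1--3 we construct $P\in\mathcal P$ with $\sum_sw_s\sh_s(P)<1/3$.

\noindent{\bf Step 1}. \emph{(Grouping)}. Let $B=e^{6p}$. For $i\ge0$ let
\[
S_i=\{s:B^{-i-1}<w_s\le B^{-i}\},\qquad n_i=\#S_i .
\]
Then $\sum_iB^{-i}n_i\le B$. For $W\in\cW_j$, let $\Pi_i^W$ be the orthogonal projection onto the span of $\{W^*e_s:s\in S_0\cup\dots\cup S_i\}$, with $\Pi_i^W=0$ for $i<0$. These projections increase with $i$, and $W\xi=W\Pi_i^W\xi$ on $S_i$.

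Put $r_j=8^j+1$. Let $O_{ij}^W$ be the orthogonal projection of $\C^{S_i}$ onto the space of restrictions to $S_i$ of the vectors $W\Pi^W_{i-r_j}\xi$. The squared norms of its rows add up to its rank, which is at most $\sum_{i'\le i-r_j}n_{i'}$. We discard $s\in S_i$ if row $s$ of $O_{ij}^W$ has squared norm larger than $\eta_j$ for some $j$ and some $W\in\cW_j$. Let $S_i'$ be the rest of $S_i$. Since $\eta_j^{-1}\le e^{4\cdot8^jp}$, the discarded coordinates have total weight at most
\[
\sum_j\frac{e^{8^jp}}{\eta_j}\sum_iB^{-i}\sum_{i'\le i-r_j}n_{i'}\le2\sum_je^{5\cdot8^jp}B^{1-r_j}=2\sum_je^{-8^jp}\le\frac1{100}.
\]

\noindent{\bf Step 2}. \emph{(The measure)}. Suppose that $S_i'$ is nonempty. The block matrices
\[
\widetilde W_{ij}=2^{-1/2}\big(W\ \ O_{ij}^W\big),\qquad W\in\cW_j,
\]
with both blocks restricted to the rows in $S_i'$, are $\eta_j$-flat. They form a $(t,p)$-system $\cW^{(i)}$ on $S_i'$. Let $G_i\subset\R^{S_i'}$ be the set associated with it in Proposition \ref{prop:system}. Let $P_i$ be given by Lemma \ref{lem:shift}, applied to $G_i$ with $b=2n_ie^{-7p}$. Define $P$ as the product of the $P_i$ and of the point mass at $0$ on all other coordinates. For $s\in S_i'$ we have $\sh_s(P)=\sh_s(P_i)$. As $Be^{-7p}\le t$,
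\[
\sum_sw_s\sh_s(P)\le\frac1{100}+\frac1{12}+\frac1{12}\sum_iB^{-i}\,\frac{2n_ie^{-7p}}t\le\frac1{100}+\frac14<\frac13 .
\]

\noindent{\bf Step 3}. \emph{(The support)}. Fix $U=2(W_0+\dots+W_J)\in\cU$ and a unit vector $\xi$, and let $f_j=(W_j+\dots+W_J)\xi$. Thus $|f_j|\le1$. Put
\[
\xi_{ij}=\big(\Pi_i^{W_j}-\Pi_{i-r_j}^{W_j}\big)\xi,\qquad h_{ij}=1_{S_i}W_j\Pi_{i-r_j}^{W_j}\xi,\qquad\widetilde\xi_{ij}=\sqrt2\,(\xi_{ij},h_{ij}).
\]
On $S_i$ we have $W_j\xi=W_j\xi_{ij}+h_{ij}$. It follows that $|h_{ij}|\le|1_{S_i}W_j\xi|+|\xi_{ij}|$, and that $f_j-f_{j+1}=\widetilde W_{ij}\widetilde\xi_{ij}$ on $S_i'$, where $\widetilde W_{ij}$ is built from $W_j$. The increments of an increasing sequence of projections are orthogonal, so $\sum_i|\xi_{ij}|^2\le r_j$. Consequently $\sum_i|\widetilde\xi_{ij}|^2\le6r_j+4$. Define $\rho_i\geq0$ by
\[
\rho_i^2=\sum_j16^{-j}\big(|1_{S_i}f_j|^2+|\widetilde\xi_{ij}|^2\big).
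\]
Then the restriction of $f_0$ to $S_i'$ belongs to $\rho_i\,\cF(\cW^{(i)})$, and
\[
\sum_i\rho_i^2\le\sum_{j\ge0}16^{-j}(6\cdot8^j+11)\le24 .
\]
Any $y$ in the support of $P$ is a sum of vectors $y^{(i)}\in G_i$ and of a vector in $[-t,t]^I$. Hence
\[
|\cE_y(f_0)|\le18t\sum_i\rho_i^2+t\le433t .
\]
Since $U\xi=2f_0$, we get $\|y\|_\cU\le1732t$. Thus $P\in\mathcal P$.

\noindent{\bf Step 4}. \emph{(Duality)}. Each $\sh_s$ is a convex function of $P$. So the set of $u\in\R^I$ that dominate $(\sh_s(P))_s$ for some $P\in\mathcal P$ is convex. If it were disjoint from $(-\infty,1/3)^I$, a separating functional would give weights with $\sum_sw_s\sh_s(P)\ge1/3$ for all $P\in\mathcal P$, contrary to Steps 1--3. Therefore some $P\in\mathcal P$ has $\sh_s(P)<1/3$ for all $s$.

Choose a grid $\frac1{6q}\Z$, with $q$ a positive integer, of mesh at most $t$. Round each coordinate of a sample of $P$ to one of its two neighbors in the grid, independently and without bias. This operation preserves the mean and commutes with the translations by $e_s/6$, so it does not increase any $\sh_s$. The resulting measure is finitely supported in $\{\|y\|_\cU\le1733t\}$. Theorem \ref{thm:kl} gives $\sigma$ with $\|\sigma\|_\cU\le36\cdot1733t\le\tau$.
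\end{proof}

\subsection{Construction of the patterns}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (a) follows from (b) with $N$ large, since random points are almost surely distinct. We prove (b). Below, $c_1,c_2,c_3$ are absolute constants.

\noindent{\bf Step 1}. \emph{(The random pattern)}. Let $X$ consist of $M$ independent uniform points, and write $\Delta=\Delta(X)$. By Lemma \ref{lem:family}, the matrices with rows $z(x_r,\w)/\sqrt{M(1+\Delta)}$ form an $(L/M,A,\nu)$-family $\cU$. Take $t=\alpha/c_1$, with $c_1\ge10^6$ to be fixed, and
\[
p=\max\{16\nu\log(A/t),\ \log M\}.
\]
Together, \eqref{eq:m} and \eqref{eq:M} imply $M\ge\frac c4L\alpha^{-2}\log(4L\alpha^{-2})$, and hence $M/\log M\ge\frac{c}{4(2+\log c)}L\alpha^{-2}$. By this and \eqref{eq:m}, condition \eqref{eq:param} holds with $\eta=L/M$ once $c$ is large in terms of $c_1$.

Fix $X$. Apply Lemma \ref{lem:nets} and Proposition \ref{prop:system} to an increasing sequence of finite subfamilies whose union is dense in $\cU$. This gives
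\[
\gamma\{y:\|y\|_\cU\le72t\}\ge\exp(-Me^{-7p})\ge3/4 .
\]
The mean of a seminorm of a Gaussian vector $g$ is at most an absolute multiple of its median \cite[Chapter 3]{LT}, so $\E_g\|g\|_\cU\le c_2t$. By Proposition \ref{prop:fiber} and Gaussian symmetrization \cite[Chapters 4 and 6]{LT},
\[
\E\Delta\le\sqrt{2\pi}\;\E\sup_\w\Big\|\frac1M\sum_{r=1}^Mg_r\,z(x_r,\w)^*z(x_r,\w)\Big\|\le\sqrt{2\pi}\,c_2t\,(1+\E\Delta).
\]
As $\Delta$ is bounded, we can fix $c_1$ so that $\E\Delta\le\alpha/8$.

Now $\Delta$ is the supremum of $|\sum_r(F(x_r)-\E F)|$ over a countable class of functions $F=|z(\cdot,\w)\xi|^2/M$ with $|\xi|=1$. They satisfy $0\le F\le L/M$ and $M\,\E F^2\le L/M$. For such a class, Talagrand's concentration inequality \cite{Bou} gives, with probability at least $1-\varepsilon$,
\[
\Delta\le2\,\E\Delta+c_3(\sqrt u+u),\qquad u=\frac LM\log\frac2\varepsilon .
\]
By \eqref{eq:M}, the right-hand side is at most $\alpha/2$ if $c$ is large.

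\noindent{\bf Step 2}. \emph{(Halving)}. Let $j\geq0$ and $n=2^jm$, and let $Y$ be a set of $2n$ points with $\Delta(Y)\le1$. Arrange it in pairs $(x_s,x_s')$, $s=1,\dots,n$. Let $U_\w$ and $U_\w'$ have rows $z(x_s,\w)/\sqrt{4n}$ and $z(x_s',\w)/\sqrt{4n}$. Then
\[
U_\w^*U_\w+U_\w'^*U_\w'=T_Y(\w)/2\le\Id .
\]
By Lemma \ref{lem:family}, all these matrices together form an $(L/(4n),2A,\nu)$-family.

Let $\tau_j=2^{-j/4}\alpha/60$. We have $\log(2A/\tau_j)\le(8+j)\log(A/\alpha)$, and $(8+j)2^{-j/2}$ is bounded. So \eqref{eq:m}, with $c$ large, allows us to apply Theorem \ref{thm:signs} with $\tau=\tau_j$, for every $j$. Let $\sigma$ be the resulting signs. Let $Y_+$ contain $x_s$ when $\sigma_s=1$ and $x_s'$ otherwise, and let $Y_-=Y\setminus Y_+$. Both sets have $n$ points, and
\[
T_{Y_\pm}(\w)=T_Y(\w)\pm2\big(U_\w^*D_\sigma U_\w-U_\w'^*D_\sigma U_\w'\big).
\]
Thus $\Delta(Y_\pm)\le\Delta(Y)+4\tau_j$.

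Suppose that $\Delta(X)\le\alpha/2$. Starting from $X$, halve all the current sets, for $j=N-1,\dots,0$. Since $\sum_{j\ge0}4\tau_j\le\alpha/2$, every set that appears has $\Delta\le\alpha<1$, so the process can be completed. By Proposition \ref{prop:fiber}, the $2^N$ final sets satisfy \eqref{eq:samp}.
\end{proof}

\section{Proofs of Corollary \ref{coro} and Theorem \ref{thm:lower}}

\begin{proof}[Proof of Corollary \ref{coro}]
The $\hat\psi_j$ are integrable, and we use the continuous representatives of the generators. By Poisson summation (see \cite[Remark III.1]{ACR}), for every $x$ and almost every $\w$, the $j$-th entry of $z(x,\w)$ is
\begin{equation}\label{eq:poisson}
\sum_{\ell\in\Z^d}\hat\phi_j(\w+\ell)e^{2\pi i\langle\ell,x\rangle}=e^{2\pi i\langle\ell_j,x\rangle}Z_{\hat\psi_j}(\w,-x).
\end{equation}
As a function of $\w$, it agrees almost everywhere with a $K$-Lipschitz function bounded by $C$. Summing squares over $j$ gives Conditions 1 and 2.
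\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $n=\lfloor K/3\rfloor$. Divide $Q$ into cubes $Q_q$ of side $1/n$ and center $\w_q$, for $q=1,\dots,n^d$. For $\w\in Q_q$ set
\[
\vartheta(\w)=\frac\pi4\big(1-2n\|\w-\w_q\|_\infty\big),\qquad\hat\psi(\w)=\cos\vartheta(\w),\qquad\hat\psi(\w+qke_1)=-\sin\vartheta(\w),
\]
and let $\hat\psi$ vanish elsewhere. Take $\psi_j=\psi$ and $\ell_j=(j-1)e_1$. If $u$ is the first coordinate of $x$ and $\w\in Q_q$, then \eqref{eq:poisson} equals
\[
e^{2\pi i(j-1)u}\big(\cos\vartheta(\w)-e^{2\pi iqku}\sin\vartheta(\w)\big).
\]
For each $\w$, these $k$ functions of $x$ are orthonormal on $Q$. So the integer translates of $\Phi$ are orthonormal. The periodization of $|\hat\psi|$ is at most $\sqrt2$, and Parseval's identity gives $\sum_\ell|\psi(x+\ell)|^2\le2$. Since $\vartheta$ vanishes on the boundaries of the small cubes, the Lipschitz constant in $\w$ is at most $\sqrt2\,\pi n/2\le K$. Thus the hypotheses of Corollary \ref{coro} hold.

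Suppose that $x_1,\dots,x_m$, with first coordinates $u_1,\dots,u_m$, satisfy \eqref{eq:samp} with $\alpha=1/2$. Let $F(u)=\frac1k\big|\sum_{j=0}^{k-1}e^{2\pi iju}\big|^2$ be the Fej\'er kernel. Apply Proposition \ref{prop:fiber} at a corner of $Q$ and at $\w_q$, testing on the unit vector $k^{-1/2}(e^{-2\pi i(j-1)u})_j$. For all $u\in\R$ and $1\le q\le n^d$ we obtain
\begin{equation}\label{eq:test}
\frac1m\sum_rF(u_r-u)\le\frac32,\qquad\frac1m\sum_rF(u_r-u)\big(1-\cos(2\pi qku_r)\big)\ge\frac12 .
\end{equation}
Call $r$ \emph{near} if $\operatorname{dist}(u_r-u,\Z)\le8/k$, and \emph{far} otherwise. For $u$ uniform in $[0,1]$, the expected number of near indices is at most $16m/k$. Since $F(v)\le1/(4k\operatorname{dist}(v,\Z)^2)$, the expectation of $\frac1m\sum_{r\text{ far}}F(u_r-u)$ is at most $1/16$. We can therefore fix $u$ for which these two quantities are at most $32m/k$ and $1/8$, respectively.

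By Dirichlet's theorem on simultaneous approximation, there is an integer $1\le q\le12^{32m/k}$ with $\operatorname{dist}(qku_r,\Z)\le1/12$ for every near $r$. For this $q$, the second average in \eqref{eq:test} is at most
\[
\frac32\Big(1-\cos\frac\pi6\Big)+2\cdot\frac18<\frac12 .
\]
Hence $q>n^d$. It follows that $m>kd\log n/(32\log12)\ge kd\log n/80$.
\end{proof}

\section{Conclusion}

For shift-invariant spaces with bounded and H\"older continuous Zak vectors, periodic sampling with nearly equal stability bounds is possible at a density proportional to the number of generators. The factor $\log k$ in \cite{ACR} is thus a cost of choosing the points independently, and it disappears when the random pattern is suitably thinned. Periodicity has a cost of its own. In the Lipschitz model of \cite{ACR}, with fixed margins, it is of order $d\log K$ in the worst case. The sharp dependence on $\alpha$ and the efficient construction of the patterns remain open.

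\end{document}
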